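\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mS}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\FS}{\mathrm{FS}}

\title[Symmetry in the fractional CKN inequalities]{Symmetry of extremals for the fractional Caffarelli-Kohn-Nirenberg inequalities in every dimension}
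\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the extremals of the fractional Caffarelli-Kohn-Nirenberg inequalities whose energy is a quadratic Gagliardo seminorm with two power weights. For every dimension $d\ge2$ and every order $0<s<1$, we prove radial symmetry in an explicit range of parameters. For equal weights, this range is optimal up to a factor smaller than $(d+2s)/(d-2s)$. If moreover $d>1+2s$ and the exponent is close to the critical one, symmetry holds exactly when the radial optimizer is linearly stable. For small $s$ this covers all exponents. For unequal weights we show that this Felli-Schneider criterion fails, for every $d$ and $s$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$, $0<s<1$, $a=(d-2s)/2$, and $2^*=d/a$. Let $p,\alpha_1,\alpha_2,\gamma\in\R$ satisfy
\begin{equation}\label{param}
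2<p<2^*,\qquad \alpha_1,\alpha_2<2s,\qquad \frac dp+\gamma=a+\frac{\alpha_1+\alpha_2}2>0 .
\end{equation}
Nguyen and Squassina \cite{NS} extended the inequalities of Caffarelli, Kohn, and Nirenberg (CKN) \cite{CKN} to fractional Sobolev spaces. The quadratic two-norm member of their family reads
\begin{equation}\label{CKN}
\big\||x|^\gamma u\big\|_{L^p(\R^d)}^2\le C\int_{\R^d}\int_{\R^d}\frac{|u(x)-u(y)|^2|x|^{\alpha_1}|y|^{\alpha_2}}{|x-y|^{d+2s}}\,dx\,dy ,\qquad u\in C^1_c(\R^d).
\end{equation}
Mallick and Nguyen \cite{MN} determined how much the admissible parameters of this family grow when $u$ is radial. We address the corresponding question for the best constant: when is it attained by a radial function?

We work in the completion of $C^1_c(\R^d)$ for the right-hand side of \eqref{CKN}. An \emph{extremal} is a function attaining the best constant. A \emph{radial optimizer} is a function attaining the best constant among radial functions. It is \emph{stable} if the second variation is nonnegative in all directions, radial or not.

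For $s=1$, Catrina and Wang \cite{CW} discovered nonradial extremals, and Felli and Schneider \cite{FS} computed the region where the radial optimizer is stable. Dolbeault, Esteban, and Loss \cite{DEL} proved that extremals are radial in exactly this region. Fan, Li, and Zhang \cite{FLZ} recently extended this to non-quadratic gradient energies. We call the equivalence of symmetry and stability the \emph{Felli-Schneider criterion}. For $s<1$ the radial optimizer is not explicit, and the flow used in \cite{DEL} has no known substitute.

For $j=0,1,\dots$ set
\begin{equation}\label{theta}
\theta_j(\sigma)=4^s\,\frac{\Gamma\big(\frac{a+j+\sigma}2+s\big)\,\Gamma\big(\frac{a+j-\sigma}2+s\big)}{\Gamma\big(\frac{a+j+\sigma}2\big)\,\Gamma\big(\frac{a+j-\sigma}2\big)} .
\end{equation}
The weights will be described by
\[
\beta=\frac{\alpha_1-\alpha_2}2,\qquad \lambda=-\frac{\theta_0(a+\alpha_1)+\theta_0(a+\alpha_2)}2,\qquad m=\frac{p-2}{2^*-p}\,\lambda .
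\]
For fixed $\beta$, the number $\lambda$ increases from $-\theta_0(\beta)$ to $+\infty$ as $\alpha_1+\alpha_2$ runs through its admissible interval. We also need the constants
\[
H=\theta_0(0),\qquad A=\frac{\Gamma(d/2+s)}{\Gamma(d/2-s)},\qquad H_\beta=\frac{\theta_1(1+\beta)+\theta_1(1-\beta)}{2(2^*-1)} .
\]
Here $H$ is the sharp fractional Hardy constant, and $H_0=H$.

\medskip
We start with a result that holds for all $d$, $s$, and $p$.

\begin{thm}\label{thm1}
Assume \eqref{param} and $(\alpha_1-\alpha_2)^2\le d+2s$.
\begin{itemize}
\item[$i)$] If $m\le\max\{H_\beta,0\}$, then every extremal of \eqref{CKN} is radial.
\item[$ii)$] If $\alpha_1=\alpha_2$ and $m\ge A$, then every radial optimizer is unstable, and no extremal is radial.
\end{itemize}
\end{thm}

\begin{remark}
The duplication formula and the monotonicity of $\Gamma(x+s)/\Gamma(x)$ give
\begin{equation}\label{HA}
H<A<(2^*-1)H=\frac{d+2s}{d-2s}\,H .
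\end{equation}
For equal weights, Theorem \ref{thm1} thus locates the loss of symmetry up to this factor, uniformly in $p$. For instance, let $d=3$, $s=1/2$, and $\alpha_1=\alpha_2=\alpha$. Then $m=\frac{p-2}{3-p}(1+\alpha)\tan\frac{\pi\alpha}2$, and extremals are radial for $m\le2/\pi$ and nonradial for $m\ge1$.
\end{remark}

\begin{remark}
If $\alpha_1,\alpha_2\le0$, then $m\le0$. So $i)$ contains all pairs of nonincreasing weights allowed in Theorem \ref{thm1}.
\end{remark}

The next theorem gives the exact threshold when $2^*-p$ is small.

\begin{thm}\label{thm2}
Let $d\ge2$ and $0<s_0<1$ with $1+2s_0<d$. There is $\eps_0>0$ with the following property. For $0<s\le s_0$ and $\max\{2,2^*-\eps_0\}<p<2^*$, there is $m_\FS=m_\FS(d,s,p)\in(H,A)$, continuous in $p$, such that, under \eqref{param} with $\alpha_1=\alpha_2$,
\begin{itemize}
\item[$i)$] if $m\le m_\FS$, then every extremal is radial;
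\item[$ii)$] if $m>m_\FS$, then every radial optimizer is unstable, and no extremal is radial.
\end{itemize}
For fixed $s$,
\begin{equation}\label{slope}
\lim_{p\to2^*}m_\FS=A\,\frac{\Gamma(d/2)\,\Gamma(a+1/2)}{\Gamma((d+1)/2)\,\Gamma(a)} .
\end{equation}
\end{thm}

\begin{remark}
The number $\eps_0$ does not depend on $s\in(0,s_0]$, whereas $2^*-2=2s/a$. So in every dimension $d\ge2$, Theorem \ref{thm2} covers all equal weights and all exponents once $s$ is small. The regions of symmetry and of symmetry breaking are then separated by a continuous curve, as expected in \cite{ADG}.
\end{remark}

In contrast with the local case, stability does not imply symmetry in the whole family \eqref{CKN}.

\begin{thm}\label{thm3}
Let $d\ge2$ and $0<s<1$. There are $0<\tau_1<\tau_2$, given in \eqref{tau}, with the following property. For each $\tau\in(\tau_1,\tau_2)$ there is $\eps>0$ such that, if
\[
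0<|\beta|<\eps,\qquad|\lambda-\tau\beta^2|<\eps\beta^2,\qquad0<2^*-p<\eps\beta^2,
\]
then no extremal of \eqref{CKN} is radial, although every radial optimizer is stable. Its second variation vanishes only in the directions given by scalar multiplication and dilation.
\end{thm}

\begin{remark}
Two questions are left open. For equal weights, we do not decide the strip $H<m<A$ outside the range of Theorem \ref{thm2}. We also do not treat non-quadratic seminorms.
\end{remark}

The earlier symmetry results that we know of concern equal weights $\alpha_1=\alpha_2=\alpha$. For $\alpha\le0$, symmetry follows from the ground state representation of \cite{FLS} and rearrangement; see \cite{GS,ADG}. Musina and Nazarov \cite{MuN} proved symmetry breaking for large $\lambda$. Ao, DelaTorre, and Gonz\'alez \cite{ADG} proved it for $\alpha>0$ and $p$ near $2^*$, and in a region where $\alpha$ is near $2s$. For $\alpha>0$, symmetry was known only by the compactness argument of De Nitti, Glaudo, and K\"onig \cite{DGK}, which applies for $p$ in an unquantified neighborhood of $2$. (The sign of $\alpha$ is reversed in \cite{ADG,DGK}.) Symmetry breaking without instability was found in \cite{DETT} for local inequalities with three norms.

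Part $i)$ of Theorem \ref{thm1} rests on the fact that the angular derivative of a nonradial extremal defines a positive measure. An identity of Kazdan-Warner type \cite{KW} and a second, linear, identity control two averages of $v^{p-2}$ with respect to this measure, where $v$ is the extremal in cylindrical variables. Chebyshev's inequality compares these averages. Part $ii)$ uses the test functions of Frank and Lieb \cite{FL}. For Theorem \ref{thm2}, the same Kazdan-Warner identity shows that radial and nonradial extremals cannot coexist. The estimates are uniform as $s\to0$ thanks to a Herbst-type bound on the ratio of two extremals.

\medskip
Section \ref{sect-cyl} transfers the problem to the cylinder. Theorems \ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections \ref{sect-explicit}, \ref{sect-exact}, and \ref{sect-fail}, respectively.

\section{The fractional Caffarelli-Kohn-Nirenberg inequalities on the cylinder}\label{sect-cyl}

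Let $\cC=\R\times\mS^{d-1}$, with points $z=(t,\omega)$, and write $\|\cdot\|_q$ for the norm of $L^q(\cC)$. Let $c_{d,s}$ be the constant in the kernel of $(-\Delta)^s$, and set
\[
K(z,z')=c_{d,s}\big(2\cosh(t-t')-2\omega\cdot\omega'\big)^{-\frac{d+2s}2},\qquad K_\beta=K\cosh\beta(t-t').
\]
We recall some facts from \cite[Section 2]{ADG}. With $x=e^t\omega$, the operator $P=|x|^{a+2s}(-\Delta)^s|x|^{-a}$ is
\[
Pv(z)=Hv(z)+\mathrm{p.v.}\int_\cC K(z,z')\big(v(z)-v(z')\big)\,dz' .
\]
For a spherical harmonic $Y$ of degree $j$ on $\mS^{d-1}$ and $|\operatorname{Re}\sigma|<a+2s+j$, integrating first in $\omega'$, one has $P(e^{\sigma t}Y)=\theta_j(\sigma)e^{\sigma t}Y$. In particular,
\begin{equation}\label{theta0}
\theta_0(\sigma)=H-\int_\cC K\,\big(\cosh\sigma(t-t')-1\big)\,dz' .
\end{equation}
From \eqref{theta},
\begin{equation}\label{shift}
\theta_0(a)=0,\qquad\theta_1(1+\sigma)=\frac{a+2s+\sigma}{a+\sigma}\,\theta_0(\sigma).
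\end{equation}
The map $X=(\tanh t,\omega/\cosh t)$ sends $\cC$ conformally into $\mS^d$. If $Y$ is a spherical harmonic of degree $j$ on $\mS^d$, then (see \cite{Be,FL})
\begin{equation}\label{sphere}
P\big((\cosh t)^{-a}Y(X)\big)=A_j(\cosh t)^{-a-2s}Y(X),\qquad A_j=\frac{\Gamma(j+d/2+s)}{\Gamma(j+d/2-s)} .
\end{equation}
Note that $A_0=A$ and $A_1=(2^*-1)A$.

Put $P^\pm=e^{\mp\beta t}Pe^{\pm\beta t}$ and $P_\beta=(P^++P^-)/2$. Write $u=|x|^{-\sigma_0}v$ with $\sigma_0=d/p+\gamma$. Symmetrizing in $(x,y)$, expanding the square, and using \eqref{theta0}, we find that $c_{d,s}/2$ times the double integral in \eqref{CKN} equals
\[
\frac12\iint K_\beta\,\big(v(z)-v(z')\big)^2+\|v\|_2^2\int_\cC K_\beta\,\big(\cosh\sigma_0(t-t')-1\big)\,dz'=\ip{v}{(P_\beta+\lambda)v}.
\]
The coefficient of $\|v\|_2^2$ is $\theta_0(\beta)+\lambda>0$. It increases from $0$ to $\infty$ with $\sigma_0\in(0,a+2s-|\beta|)$. So we have to study
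\[
S=\inf_{v\in H^s(\cC)\setminus\{0\}}\frac{\ip v{(P_\beta+\lambda)v}}{\|v\|_p^2},
\]
and the infimum $S_\rad$ over radial functions, that is, functions of $t$. We keep the words extremal and radial optimizer for the two kinds of minimizers.

The quadratic form is equivalent to the square of the $H^s$ norm, and $p$ is subcritical. The usual concentration-compactness and bootstrap arguments therefore give the following facts (see \cite{ADG} for $\beta=0$). Both infima are attained and are continuous in $(\beta,\lambda,p)$. When these parameters converge in the admissible range, minimizers converge in $H^s$ to a minimizer, up to translations, normalization, and subsequences. A suitable multiple of a minimizer is a positive solution of
\begin{equation}\label{EL}
(P_\beta+\lambda)v=v^{p-1}.
\end{equation}
It is smooth, lies in $L^\infty\cap H^{1+2s}$, and tends to $0$ as $|t|\to\infty$. For radial optimizers all this holds uniformly up to $p=2^*$, because $2^*$ is subcritical in one variable.

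Set $L_v=P_\beta+\lambda-(p-1)v^{p-2}$. Stability of $v$ means that $\ip\varphi{L_v\varphi}\ge0$ whenever $\int v^{p-1}\varphi=0$. Extremals are stable. From now on we assume $4\beta^2\le d+2s$.

\begin{lem}\label{lem-mono}
After a translation and a rotation, every extremal and every radial optimizer is a function of $(|t|,\omega_1)$ which is nonincreasing in $|t|$ and nondecreasing in $\omega_1$.
\end{lem}

\begin{proof}
We use polarization, as in \cite{BS,SW}. The kernel $K_\beta$ increases with $\omega\cdot\omega'$. It decreases with $r=|t-t'|$, because for $\omega\ne-\omega'$
\[
\partial_r\log K_\beta<\beta\tanh(\beta r)-\frac{d+2s}2\tanh\frac r2\le\Big(\max\{|\beta|,2\beta^2\}-\frac{d+2s}2\Big)\tanh\frac r2\le0 .
\]
Let $R$ be the reflection in $\{t=t_0\}$ or in $\{\omega\cdot e=0\}$, and let $D=v-v\circ R$. Polarization preserves the $L^2$ and $L^p$ norms. It lowers the energy by
\[
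\iint\big(K_\beta(z,z')-K_\beta(z,Rz')\big)\big(|D(z)D(z')|-D(z)D(z')\big)/2,
\]
where both integrals are over one half of $\cC$. Hence $D$ has a constant sign on each half. The sign is determined by which half carries more $v^p$, or equivalently, for angular reflections, by $e\cdot\int\omega v^p$. It remains to make $0$ the median of $t$ under $v^p$, and $\int\omega v^p$ a nonnegative multiple of $e_1$.
\end{proof}

Minimizers will always be placed in this position. We call a function \emph{odd} if it is odd in $\omega_2$, and we set
\[
\Sigma(v)=\min_{\phi\text{ odd}}\frac{\ip\phi{(P_\beta+\lambda)\phi}}{\int v^{p-2}\phi^2}.
\]
Multiplication by $v^{p-2}$ is a compact form on $H^s$. So the minimum is attained, and it depends continuously on $v\in H^s$ and on the parameters. If $v$ is stable, then $\Sigma(v)\ge p-1$.

\begin{lem}\label{lem-phi}
Let $v$ be an extremal or a radial optimizer. The eigenvalue $\Sigma(v)$ is simple among odd functions. On $\cC_+=\{\omega_2>0\}$, its eigenfunction $\phi$ can be taken positive, even in $t$, and nonincreasing in $|t|$. Moreover, $e^{\sigma|t|}\phi\in L^2$ for some $\sigma>1$, and
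\begin{itemize}
\item[$i)$] if $v$ is radial, then $\phi=Z(t)\omega_2$;
\item[$ii)$] if $v$ is not radial, then $\Sigma(v)=p-1$ and one can take $\phi=\omega_2\partial_{\omega_1}v$.
\end{itemize}
\end{lem}

\begin{proof}
On odd functions, $P_\beta$ acts in $\cC_+$ through the positive kernel $K_\beta(z,z')-K_\beta(z,Rz')$, where $R$ reverses $\omega_2$, together with a potential independent of $t$. Hence $\Sigma(v)$ is simple, $\phi$ is positive in $\cC_+$, and no other odd eigenfunction is nonnegative there.

This kernel is an integral of the derivative of $K_\beta$ with respect to $\omega\cdot\omega'$. It decreases with $|t-t'|$ by the computation in the proof of Lemma \ref{lem-mono}. Polarizing $\phi$ in $t$ toward $0$ therefore does not raise the Rayleigh quotient. By simplicity it leaves $\phi$ unchanged, which gives the evenness and the monotonicity.

If $v$ is radial, the $\omega_2$-component of $\phi$ is an eigenfunction, which proves $i)$. Otherwise, the derivative $\omega_2\partial_{\omega_1}v$ of $v$ along a rotation is nonzero, is nonnegative in $\cC_+$, and is annihilated by $L_v$. This proves $ii)$.

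It remains to prove the decay. We have $(P_\beta+\lambda)(e^{\pm\sigma t}\omega_2)=k(\sigma)e^{\pm\sigma t}\omega_2$, where $k(\sigma)=\lambda+\frac12\sum_\pm\theta_1(\sigma\pm\beta)$. By \eqref{theta0} and \eqref{shift},
\[
k(1)=\lambda+\theta_0(\beta)+2sa\,\frac{\theta_0(\beta)}{a^2-\beta^2}>0 .
\]
Fix $\sigma>1$ close to $1$ with $k(\sigma)>0$. On odd functions, $G=(P_\beta+\lambda)^{-1}$ has a positive kernel in $\cC_+$, and $G(e^{\pm\sigma t}\omega_2)\le k(\sigma)^{-1}e^{\pm\sigma t}\omega_2$ there by the maximum principle. By Schur's test, $e^{\pm\sigma t}Ge^{\mp\sigma t}$ is bounded on the odd part of $L^2$. In the equation $\phi=\Sigma(v)G(v^{p-2}\phi)$, split $v^{p-2}$ into a compactly supported part and a uniformly small part. The resulting Neumann series converges in $L^2(e^{\pm2\sigma t})$.
\end{proof}

\section{An explicit range of symmetry}\label{sect-explicit}

We first derive two identities for the eigenfunction $\phi$ and then deduce Theorem \ref{thm1}.

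\subsection{Two identities}
Set $\psi=\omega_2\cosh t$, $\zeta=\omega_2\sinh t$, and
\[
\cD=\zeta\,\partial_t-\cosh t\;\nabla_\omega\omega_2\cdot\nabla_\omega+a\psi,\qquad\cR=P_\beta\cD-(\cD+2s\psi)P_\beta .
\]

\begin{lem}\label{lem-id}
Let $v$ and $\phi$ be as in Lemma \ref{lem-phi}, and let $\Sigma=\Sigma(v)$. Then
\begin{equation}\label{id1}
\Sigma\int v^{p-2}\phi\psi=\big(\lambda+(2^*-1)H_\beta\big)\int\phi\psi
\end{equation}
and
\begin{equation}\label{id2}
(\Sigma-p+1)\int v^{p-2}\phi\,\cD v=\ip\phi{\cR v}+a(2^*-p)\int\big(v^{p-2}-\lambda-m\big)\,v\,\phi\psi .
\end{equation}
Moreover, $\ip\phi{\cR v}\ge0$, and $\cR=0$ if $\beta=0$.
\end{lem}

\begin{proof}
Take the Fourier transform in $t$ of the $\omega_2$-component of the equation for $\phi$. By the decay of $\phi$, it extends analytically to the frequencies $\pm i$. This gives \eqref{id1}.

The operator $\cD$ is the average of $-|x|^a\partial_{x_2}|x|^{-a}$ and of its image under $t\mapsto-t$. Since $(-\Delta)^s$ commutes with $\partial_{x_2}$, we have $P\cD=(\cD+2s\psi)P$. Conjugation by $e^{\pm\beta t}$ turns $\cD$ into $\cD\pm\beta\zeta$. Therefore
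\[
\cR=\zeta T-T\zeta,\qquad T=\frac\beta2(P^+-P^-).
\]
Applying $\cD+2s\psi$ to \eqref{EL}, we obtain
\[
L_v\cD v=\cR v+\psi\big(a(2^*-p)v^{p-1}-2s\lambda v\big).
\]
Since $2s\lambda=a(2^*-p)(\lambda+m)$, pairing with $\phi$ gives \eqref{id2}. The pairing is justified by density. Indeed, $\cD v$ is $\cosh t$ times an odd function in $H^{2s}$, and $\phi\cosh t\in L^2$. Odd functions contain only harmonics of degree $j\ge1$, so on them $P^+$ and $P^-$ remain Fourier multipliers of order $2s$ after conjugation by $e^{\pm t}$.

The operator $T$ is antisymmetric, so $\ip\phi{\cR v}=\ip{\zeta\phi}{Tv}+\ip{\zeta v}{T\phi}$. Writing $K$ as a function of $|t-t'|$ and $\omega\cdot\omega'$, we have
\[
Tf(t,\omega)=\int_0^\infty\!\!\int_{\mS^{d-1}}\beta\sinh(\beta r)\,K(r,\omega\cdot\omega')\big(f(t-r,\omega')-f(t+r,\omega')\big)\,d\omega'\,dr .
\]
By Lemma \ref{lem-mono}, $Tv$ has the sign of $t$. Folding the integral onto $\{\omega_2'>0\}$ and using Lemma \ref{lem-phi}, we see that $T\phi$ has the sign of $t\omega_2$. Both terms are thus nonnegative.
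\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\mbox{}

\medskip
\noindent{\bf Step 1: Symmetry.} Suppose that $\Sigma(v)=p-1$. By Lemma \ref{lem-phi}, this is the case for a nonradial extremal. Let $\mathbb E$ denote the mean with respect to the finite positive measure $\phi\psi\,dz$. Lemma \ref{lem-id} gives
\[
\mathbb E\,v^{p-2}=\frac{\lambda+(2^*-1)H_\beta}{p-1},\qquad\frac{\mathbb E\,v^{p-1}}{\mathbb E\,v}\le\lambda+m .
\]
Since $\lambda$ and $m$ have the same sign, the second relation shows that $m>0$. The function $v$ is not constant, so Chebyshev's inequality gives $\mathbb E\,v^{p-1}>\mathbb E\,v\;\mathbb E\,v^{p-2}$. Hence
\[
(2^*-1)H_\beta<(p-2)\lambda+(p-1)m=(2^*-1)m .
\]
Thus $m>\max\{H_\beta,0\}$, which proves $i)$.

\medskip
\noindent{\bf Step 2: Instability.} Let $\beta=0$ and $\lambda>0$, and let $V$ be a stable radial optimizer. The components $X_0,\dots,X_d$ of $X$ satisfy $\int V^pX_i=0$ and $\sum X_i^2=1$. Therefore
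\[
0\le\sum_i\ip{X_iV}{L_V(X_iV)}=\iint K\,\big(1-X(z)\cdot X(z')\big)V(z)V(z')-(p-2)\int V^p .
\]
By \eqref{sphere}, the kernel $K\,(1-X(z)\cdot X(z'))$ maps $(\cosh t)^{-a}$ to $(A_1-A)(\cosh t)^{-a-2s}$. Schur's test bounds the double integral by $(2^*-2)AN$, where $N=\int V^2(\cosh t)^{-2s}$. Also by \eqref{sphere},
\[
\int V^p=\ip V{PV}+\lambda\|V\|_2^2>(A+\lambda)N .
\]
So $(p-2)(A+\lambda)<(2^*-2)A$, that is, $m<A$. Since extremals are stable, $ii)$ follows. \qed

\section{The exact threshold for equal weights}\label{sect-exact}

In this section $\beta=0$, and $d$ and $s_0$ are as in Theorem \ref{thm2}. By Theorem \ref{thm1}, only $H\le m\le A$ has to be considered. The proof of Theorem \ref{thm2} rests on two propositions. They hold for $s\le s_0$ and $H\le m\le A$, provided that $2^*-p$ is smaller than a constant depending on $d$ and $s_0$.

\begin{pro}\label{pro-cross}
The radial optimizer $V$, normalized as in Section \ref{sect-cyl}, is unique, and $\Sigma(V)$ is a strictly decreasing function of $m$.
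\end{pro}

\begin{pro}\label{pro-coex}
If $S=S_\rad$, then every extremal is radial.
\end{pro}

\subsection{The limiting problem}
Both propositions are proved by contradiction. We thus consider sequences of parameters with
\[
s\to s_\infty\in[0,s_0],\qquad2^*-p\to0,\qquad H\le m\le A .
\]
We omit the index of the sequence and pass to subsequences freely. Constants are independent of the index, and statements are meant for large index. Limits carry the subscript $\infty$. In particular, $p_\infty=d/a_\infty$, and $p_\infty=2$ if $s_\infty=0$.

We use a normalization that survives when $s\to0$. Set
\[
\delta=2^*-2,\qquad\cP=\frac{P-H}{\delta H},\qquad J=\frac K{\delta H},\qquad\ell(r)=\frac{r^{p-2}-1}{p-2},\qquad g(r)=r\ell(r).
\]
The factor $c_{d,s}/(\delta H)$ has a positive limit as $s\to0$. So $\cP_\infty$ is well defined, and $\ell_\infty=\log$ if $s_\infty=0$. In this section we divide solutions of \eqref{EL} by $(H+\lambda)^{1/(p-2)}$. The equation becomes
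\begin{equation}\label{EL2}
\cP v=\mu\,g(v),\qquad\mu=\frac{(p-2)(H+\lambda)}{\delta H}=1+(2^*-p)\frac{m-H}{\delta H}.
\end{equation}
By \eqref{HA}, $\mu\ge1$ and $\mu\to1$. The last term of \eqref{id2} becomes a positive multiple of
\begin{equation}\label{KW}
\int\big(\ell(v)-\vartheta\big)\,v\,\phi\psi,\qquad\text{where }\vartheta=\frac{m-H}{\mu\delta H}\in[0,1].
\end{equation}

To a positive solution $v$ of \eqref{EL2} we attach the probability measure $\nu=v^p\,dz/\|v\|_p^p$ and the Dirichlet form
\[
\cE(w)=\frac1{2\mu\|v\|_p^p}\iint J\,v(z)v(z')\big(w(z)-w(z')\big)^2,\qquad vw\in H^s .
\]
Its generator in $L^2(\nu)$ is $\cL w=\mu^{-1}v^{1-p}(\cP-\mu\ell(v))(vw)$, and it has discrete spectrum. We write $|\cdot|_q$ for the norm of $L^q(\nu)$. Stability of $v$ is the Poincar\'e inequality $\operatorname{Var}_\nu(w)\le\cE(w)$.

If $v$ is an extremal, then
\begin{equation}\label{min}
\|v\|_p^{p-2}\|\varphi\|_p^2\le\|\varphi\|_2^2+\frac{p-2}\mu\ip\varphi{\cP\varphi}.
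\end{equation}
For $\varphi=vw$ this reads
\begin{equation}\label{Sob}
|w|_p^2\le|w|_2^2+(p-2)\cE(w).
\end{equation}
By Jensen's inequality, \eqref{Sob} implies the logarithmic Sobolev inequality $\int w^2\log(|w|/|w|_2)\,d\nu\le\frac p2\cE(w)$. A second use of Jensen's inequality shows that
\begin{equation}\label{21}
\cE(w)\le M|w|_2^2\quad\Longrightarrow\quad|w|_2\le e^{pM/2}|w|_1 .
\end{equation}
By Gross's theorem \cite{Gr}, in the form valid for symmetric Markov semigroups \cite[Section 6.1]{DS}, $e^{-r\cL}$ is a contraction from $L^2(\nu)$ to $L^q(\nu)$ for $r\ge r(q)$. Duhamel's formula then gives, for bounded $\kappa$ and $2\le q<\infty$,
\begin{equation}\label{hyp}
\cL w=\kappa w+f\quad\Longrightarrow\quad|w|_q\le C_q\big(|w|_2+|f|_q\big).
\end{equation}
The same holds for nonnegative subsolutions. If $v$ is only a radial optimizer, \eqref{min}--\eqref{hyp} hold for radial functions.

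The limiting equation $\cP_\infty v=g_\infty(v)$ has the solutions
\[
U_\rho=c\,(\cosh\rho\cosh t-\omega_1\sinh\rho)^{-a_\infty},\qquad\rho\ge0,
\]
where $c$ is the limit of $(A/H)^{1/\delta}$. Let $U=U_0$ and $h_\rho=U_\rho/U$, and let $\nu_\infty$ and $\cL_\infty$ be attached to $U$. Under the map $X$, the measure $\nu_\infty$ is the uniform measure on $\mS^d$. By \eqref{sphere}, $\cL_\infty$ acts on harmonics of degree $j$ by $\Lambda_j=\lim(A_j/A-1)/\delta$, and
\[
0=\Lambda_0<\Lambda_1=1<\Lambda_2<\cdots .
\]
Up to a factor, the only harmonic of degree one that is a function of $(|t|,\omega_1)$ is $\eta_\infty=\sqrt{d+1}\,\omega_1/\cosh t$.

We use the following classification. Every nonzero nonnegative finite-energy weak solution of $\cL_\infty h=g_\infty(h)$ has the form $\big(\sqrt{1-|\xi|^2}/(1-\xi\cdot X)\big)^{a_\infty}$ with $\xi\in\R^{d+1}$ and $|\xi|<1$. This is due to Chen, Li, and Ou \cite{CLO} and Li \cite{Li} for $s_\infty>0$, and to Frank, K\"onig, and Tang \cite[Theorem 1]{FKT} for $s_\infty=0$. The solutions that depend on $(|t|,\omega_1)$ and are nondecreasing in $\omega_1$ are the $h_\rho$.

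\subsection{Radial optimizers}
From now on $\nu$, $\cE$, and $\cL$ are attached to a radial optimizer $V$. Fix $\sigma$ with $1/2<\sigma<d/2-s_0$, and put
\[
c_\sigma=\int_\cC J\,\big(\cosh\sigma(t-t')-1\big)\,dz' .
\]
This number is bounded, and $1-\delta c_\sigma=\theta_0(\sigma)/H\ge c>0$.

\begin{lem}\label{lem-V}
We have $V\le Ce^{-\sigma|t|}$ and $V\to U$ a.e. For some $r>1$,
\begin{equation}\label{weight}
\big|\cosh t\;V^{2-p}\big(1+\ell(V)^2\big)\big|_r\le C .
\end{equation}
\end{lem}

\begin{proof}
A fixed $\varphi$ in \eqref{min} gives $\|V\|_p\le C$, and hence $V\le C|t|^{-1/p}$. Let $M=V(0)$ and $J_0=\int J\,d\omega'$. The equation at $t=0$ is
\begin{equation}\label{atmax}
\mu\,\ell(M)=\int_\R J_0(t)\Big(1-\frac{V(t)}M\Big)\,dt .
\end{equation}
As $t\to0$, we have $J_0(t)\sim j_s|t|^{-1-2s}$ uniformly in $s$, where $j_s=c_{1,s}/(\delta H)$ tends to $d/4$ as $s\to0$. Also, $V(t)\le M/10$ for $|t|\ge CM^{-p}$. So for large $M$
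\[
\mu\,\ell(M)\ge\frac85\,j_s\,\frac{(M/C)^{2sp}-1}{2s}-C .
\]
Now $2sp\ge2(p-2)$. If $s_\infty>0$, a comparison of the powers bounds $M$. If $s_\infty=0$, the right-hand side is at least $(\frac45d-o(1))\ell(M)-C$, which again bounds $M$. Going back to \eqref{atmax}, we get $M\ge1$. Since $J_0\ge c/|t|$ near $0$, we also get $V(t_1)\ge1/2$ for a fixed $t_1>0$.

We have $\cP e^{-\sigma t}=-c_\sigma e^{-\sigma t}$. Since $V\le C|t|^{-1/p}$ and $1-\delta c_\sigma\ge c$, we have $\mu\ell(V)<-c_\sigma$ outside a fixed interval. The maximum principle gives $V\le Ce^{-\sigma|t|}$. As $2\sigma>1$ and $|\ell(V)|\le C+|\log V|$, \eqref{weight} follows.

By monotonicity, $V$ converges a.e.\ to some $V_\infty\ne0$. The above bounds show that $V_\infty/U$ is a finite-energy solution of $\cL_\infty h=g_\infty(h)$. It is radial and even, so it equals $1$.
\end{proof}

In particular, $V$ is bounded below on compact sets, and $\nu\to\nu_\infty$ in total variation. We write $w\Rightarrow w_\infty$ if $w\to w_\infty$ locally in measure and $\limsup|w|_q<\infty$ for every $q<\infty$. This convergence is preserved by products. It allows us to pass to the limit in $\int bw\,d\nu$ whenever $b$ converges a.e.\ and is dominated by the weight in \eqref{weight}.

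Let $Z$ be as in Lemma \ref{lem-phi}, and let $\eta=\omega_1Z/V$, normalized by $|\eta|_2=1$. Then
\[
\cL\eta=\kappa\eta,\qquad\kappa=\frac{\Sigma(V)-1}{p-2}.
\]
Set $\Psi=\omega_1\cosh t$, and define $\vartheta^0$ and $B$ by
\begin{equation}\label{B}
B=V^{2-p}\big(\ell(V)-\vartheta^0\big),\qquad\int\Psi B\eta\,d\nu=0 .
\end{equation}

\begin{lem}\label{lem-lin}\mbox{}
\begin{itemize}
\item[$i)$] If $\cL w=f$, with $w$ and $f$ bounded in every $L^q(\nu)$, then $w\Rightarrow w_\infty$ along a subsequence. If also $f\Rightarrow f_\infty$, then $\cL_\infty w_\infty=f_\infty$.
\item[$ii)$] We have $\kappa\to1$ and $\eta\Rightarrow\eta_\infty$. The numbers $\vartheta^0$ converge, and $\vartheta^0-\vartheta$ has the sign of $\kappa-1$.
\item[$iii)$] Suppose that $S=S_\rad$. On functions of $(|t|,\omega_1)$, let $\cG$ be the projection onto $\eta^\perp$ followed by $(\cL-1)^{-1}$. Then $\cG$ is uniformly bounded on $L^q(\nu)$ for $2\le q<\infty$, and $f\Rightarrow f_\infty$ implies $\cG f\Rightarrow\cG_\infty f_\infty$.
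\end{itemize}
\end{lem}

\begin{proof}
$i)$ The energies $\cE(w)$ are bounded. On compact sets, their kernels dominate the nonintegrable kernel $c\operatorname{dist}(z,z')^{-d}$. This gives compactness in $L^2_{loc}$. Next, test
\[
\cP(Vw)=\mu\,\ell(V)Vw+\mu V^{p-1}f
\]
with $UY(X)$, where $Y$ is a spherical harmonic. By \eqref{weight}, $Vw$ and the two terms on the right are bounded in $L^2(\cC)$, so they converge weakly. Since $\cP(UY)\to\cP_\infty(UY)$ in $L^2(\cC)$, we can pass to the limit.

$ii)$ The test function $\omega_2$ shows that $\kappa$ is bounded. The radial function $Z/V$ satisfies $\cL(Z/V)\le\kappa Z/V$, because
\[
\omega_1^{-1}\cP(Z\omega_1)-\cP Z=\int_\cC J\,(1-\omega\cdot\omega')Z(t')\,dz'\ge0 .
\]
By \eqref{hyp} and $i)$, $\eta$ converges to a normalized eigenfunction of $\cL_\infty$ with the sign of $\omega_1$. This eigenfunction is not orthogonal to $\eta_\infty$. Hence $\kappa\to1$ and $\eta\Rightarrow\eta_\infty$, and $\vartheta^0$ converges by \eqref{weight}.

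Next, $\cL(V'/V)=V'/V$ and $|V'/V|_1\le CV(0)^p\le C$. By \eqref{21}, \eqref{hyp}, and $i)$, we get $V'/V\Rightarrow U'/U=-a_\infty\tanh t$. The integral on the left of \eqref{id2} is a positive multiple of
\[
\int\frac ZV\Big(\frac{V'}V\sinh t+a\cosh t\Big)\,d\nu\ \longrightarrow\ a_\infty\sqrt{d+1}\int\frac{d\nu_\infty}{\cosh^2t}>0 .
\]
By \eqref{KW}, the right-hand side of \eqref{id2} is a positive multiple of $\vartheta^0-\vartheta$.

$iii)$ Suppose that there are normalized eigenfunctions, depending on $(|t|,\omega_1)$ and orthogonal to $\eta$, whose eigenvalues tend to $1$. By \eqref{hyp} and $i)$, they converge to a nonzero harmonic of degree one which depends on $(|t|,\omega_1)$ and is orthogonal to $\eta_\infty$. This is impossible. So $\cG$ is uniformly bounded on $L^2(\nu)$, and the rest follows from \eqref{hyp} and $i)$.
\end{proof}

\subsection{Proof of Proposition \ref{pro-cross}}
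Let $V_1$ and $V_2$ be radial optimizers with the same $s$ and $p$ and with $\mu_1\le\mu_2$. Put $D=V_2-V_1$ and $n=\|D\|_2+\mu_2-\mu_1$, and assume $n>0$. It is enough to show that, along a subsequence, $\mu_1<\mu_2$ and $\kappa_2<\kappa_1$.

We have $\cP D=\mu_2WD+(\mu_2-\mu_1)g(V_1)$, where $W\le g'(\max\{V_1,V_2\})$. Thus $W\le C$ everywhere, and $W\le-c$ for $|t|\ge R$. Testing with $D$ gives
\[
\ip D{\cP D}+c\|D\|_2^2\le C\int_{|t|<R}D^2+C(\mu_2-\mu_1)^2 .
\]
So $D/n\to U\dot h$ weakly in $L^2$ and strongly in $L^2_{loc}$, and $(\mu_2-\mu_1)/n\to\dot\mu$, with $(\dot h,\dot\mu)\ne(0,0)$. In the sense of distributions,
\[
\cP_\infty(U\dot h)=g_\infty'(U)\,U\dot h+\dot\mu\,g_\infty(U).
\]
Since $g'_\infty(U)$ grows at most linearly in $t$, we may test with $UY$, where $Y$ is a harmonic of degree $j$ on $\mS^d$. With $B_0=U^{2-p_\infty}\ell_\infty(U)$, this yields
\begin{equation}\label{doth}
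(\Lambda_j-1)\int\dot hY\,d\nu_\infty=\dot\mu\int B_0Y\,d\nu_\infty .
\end{equation}
If $\dot\mu=0$, then $\dot h$ has degree one and is radial and even, so $\dot h=0$. Hence $\dot\mu>0$.

The functions $\phi_i=V_i\eta_i$ solve $\cP\phi_i=\mu_i(\ell(V_i)+\kappa_iV_i^{p-2})\phi_i$. Testing each equation with the other function gives
\begin{multline*}
0=\int\phi_1\phi_2\Big[\mu_2(\kappa_2-\kappa_1)V_2^{p-2}+(\mu_2-\mu_1)\big(\ell(V_1)+\kappa_1V_1^{p-2}\big)\\
+\mu_2\big(1+(p-2)\kappa_1\big)\big(\ell(V_2)-\ell(V_1)\big)\Big].
\end{multline*}
We have $|\ell(V_2)-\ell(V_1)|\le C|\log(V_2/V_1)|\le C|D|/\sqrt{V_1V_2}$. Moreover, $\eta_i\sqrt{V_i}$ converges in $L^4(\cC)$ by \eqref{weight}. Hence $\phi_1\phi_2(\ell(V_2)-\ell(V_1))/D$ converges in $L^2(\cC)$. Dividing by $n$, we obtain
\[
\lim\frac{\kappa_1-\kappa_2}n=\int\eta_\infty^2\Big(\dot\mu(B_0+1)+(p_\infty-1)\dot h\Big)\,d\nu_\infty .
\]
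The function $Y=\eta_\infty^2-1$ is a harmonic of degree two. By \eqref{doth} with $j=0$ and $j=2$, the limit equals
\[
\dot\mu\left[\int U^{2-p_\infty}\,d\nu_\infty+\Big(1+\frac{p_\infty-1}{\Lambda_2-1}\Big)\int B_0Y\,d\nu_\infty\right].
\]
Both $B_0$ and the average of $Y$ over $\omega$ decrease with $|t|$, and $Y$ has mean zero. So the last integral is nonnegative, and the limit is positive. \qed

\subsection{Proof of Proposition \ref{pro-coex}}
Suppose that $V$ is an extremal and that $v$ is a nonradial extremal. Then $\|v\|_p=\|V\|_p$. The ratio $h=v/V$ satisfies
\begin{equation}\label{h}
\cL h=g(h),\qquad|h|_p=1 .
\end{equation}
With $\phi=\omega_2\partial_{\omega_1}v$, the integral in \eqref{KW} vanishes. For $C^1$ functions $G$, an integration by parts on each sphere gives
\begin{equation}\label{ibp}
\int G'(v)\,\phi\psi=\int\Psi\,G(v).
\end{equation}

\medskip
\noindent{\bf Step 1: We have $|h|_1\ge c$.} Let $\nu_v$ and $\cE_v$ be attached to $v$, and let $\chi=\cosh\sigma t$. For fixed parameters, $v\chi\in L^2$ by the barrier argument of Lemma \ref{lem-V}, used with a slightly larger $\sigma$. We first make this bound uniform.

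Since $(\chi(t)-\chi(t'))^2\le2\chi(t)\chi(t')(\cosh\sigma(t-t')-1)$, we have
\[
\frac12\iint J\,v(z)v(z')\big(\chi(t)-\chi(t')\big)^2\le c_\sigma\int v^2\chi^2 .
\]
Testing \eqref{EL2} with $v\chi^2$ therefore gives $\mu\int\ell(v)v^2\chi^2\ge-c_\sigma\int v^2\chi^2$. Thus
\[
\int v^p\chi^2\ge(1-\delta c_\sigma)\int v^2\chi^2\qquad\text{and}\qquad\cE_v(\chi)\le C\int\chi^2\,d\nu_v .
\]
By \eqref{EL2}, $\|v\|_2^2\le\|v\|_p^p\le C$. So the Poincar\'e inequality gives $\int t^2\,d\nu_v\le C$. By \eqref{21}, for every $R>0$,
\[
\|\chi\|_{L^2(\nu_v)}\le C\|\chi\|_{L^1(\nu_v)}\le C\cosh\sigma R+\frac CR\|\chi\|_{L^2(\nu_v)} .
\]
Choosing $R$ large, we conclude that $\|v\chi\|_2\le C$.

Assume now that $v\to0$ locally in measure. Fix $0<\tau<1$ with $(2-\tau)\sigma>1$. The bound just proved implies
\[
\|v\|_1\to0\qquad\text{and}\qquad\int|\Psi|\,v^{2-\tau}\to0 .
\]
The Poincar\'e inequality for $\omega_1,\dots,\omega_d$ gives
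\[
1-\Big(\int\omega_1\,d\nu_v\Big)^2\le C\iint J\,|\omega-\omega'|^2v(z)v(z') .
\]
As $s\le s_0<1$, the last kernel is dominated by a fixed integrable convolution kernel. Splitting it into a bounded part and a part with small integral, we see that the right-hand side tends to $0$. By the monotonicity in $\omega_1$, it follows that $\int\Psi v^p\ge\int\omega_1v^p\ge c$.

On the other hand, $\ell\ge\log$ implies $r^{p-2}\le(p-1)(\ell(r)-\vartheta)+Cr^{-\tau}$ for $r>0$. We put $r=v$ and integrate against $v\phi\psi\ge0$. By \eqref{ibp},
\[
\int\Psi v^p\le C\int\Psi v^{2-\tau}\to0 .
\]
This contradiction proves Step 1.

\medskip
\noindent{\bf Step 2: The function $w=h-1$ satisfies $|w|_q\le C_q|w|_2$ for every $q<\infty$.} By Step 1 and Lemma \ref{lem-Herbst} below, $|h|_q$ is bounded for some $q>p_\infty$, and for every $q$ if $p_\infty=2$. We claim that, for every $n\ge1$,
\begin{equation}\label{form}
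n\int\ell(h)_+f^2\,d\nu\le2\cE(f)+C_n|f|_2^2 .
\end{equation}
If $p_\infty>2$, apply H\"older's inequality and \eqref{Sob} on $\{h>M\}$ with $M$ large. If $p_\infty=2$, let $k=\max\{h,1\}^n$ and $N=|k|_p\le C$. Then $n\ell(h)_+\le\ell(k)$, and H\"older's inequality and \eqref{Sob} give
\[
\int\ell(k)f^2\,d\nu\le N^{p-2}\cE(f)+\ell(N)|f|_2^2 .
\]
This proves \eqref{form}.

By the convexity of $g$, we have $\cL w=Ww$ with $W\le1+(p-1)\ell(h)_+$. Test this equation with $|w|^{q-2}w$, and use the Stroock-Varopoulos inequality and \eqref{form}. We find that $f=|w|^{q/2}$ satisfies $\cE(f)\le C_q|f|_2^2$. By \eqref{21}, $|w|_q\le C_q|w|_{q/2}$, and Step 2 follows by iteration.

\medskip
\noindent{\bf Step 3: We have $h\Rightarrow1$.} By Step 2, Lemma \ref{lem-lin}, and the classification of the limiting solutions, $h\Rightarrow h_\rho$ for some $\rho\ge0$. Let
\[
F(r)=2\int_0^rg=\frac2p\,r^2\ell(r)-\frac{r^2}p .
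\]
By \eqref{KW} and \eqref{ibp}, $\int\Psi(F(v)-\vartheta v^2)=0$. Since $V$ is stable, $\kappa\ge1$, and so $\vartheta\le\vartheta^0$ by Lemma \ref{lem-lin}. Moreover, $\int\Psi v^2\ge0$ and $F(Vh)=V^pF(h)+V^2\ell(V)h^2$. Hence
\begin{equation}\label{N}
\cN(h):=\int\Psi\,\big(F(h)+Bh^2\big)\,d\nu\le0 .
\end{equation}
In the limit, $\cN_\infty(h_\rho)\le0$. By Lemma \ref{lem-limit} below, $\rho=0$.

\medskip
\noindent{\bf Step 4: Expansion to third order.} Let $\eps=\int w\eta\,d\nu$. It is positive because $h$ is nonradial and nondecreasing in $\omega_1$. By \eqref{h},
\[
w=\eps\eta+\cG\big(g(1+w)-w\big).
\]
For all $w\ge-1$ we have $g(1+w)=w+c_2w^2+c_3w^3+O(w^4+|w|^{p+2})$, where $c_2=(p-1)/2$ and $c_3=(p-1)(p-3)/6$. Steps 2 and 3 give $|w|_2\le\eps+C|w|_2^2$ and $|w|_2\to0$. So $|w|_q\le C_q\eps$. Substituting repeatedly, we obtain, in every $L^q(\nu)$,
\[
w=\eps\eta+\eps^2w_2+\eps^3w_3+O(\eps^4),\qquad w_2=c_2\,\cG\eta^2,\quad w_3=\cG\big(2c_2\eta w_2+c_3\eta^3\big).
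\]
We insert this in \eqref{N} and use \eqref{weight} for the remainder. The terms of order $0$ and $2$ vanish by parity in $\omega_1$. The term of order $1$ vanishes by \eqref{B} and $F'(1)=0$. Thus
\[
\cN(h)=N_3\,\eps^3+O(\eps^4),\qquad N_3=\int\Psi\Big(2\eta w_2+\frac23c_2\eta^3+2B(w_3+\eta w_2)\Big)\,d\nu .
\]
By Lemma \ref{lem-lin}, $N_3$ converges to the same expression $N_{3,\infty}$ formed for the limiting problem.

The functions $h_\rho$ solve $\cL_\infty h_\rho=g_\infty(h_\rho)$ and are smooth in $\rho$. Their parameter $\eps(\rho)=\int(h_\rho-1)\eta_\infty\,d\nu_\infty$ satisfies $\eps'(0)>0$. The same computation applies to them and gives $\cN_\infty(h_\rho)=N_{3,\infty}\,\eps(\rho)^3+O(\rho^4)$. By Lemma \ref{lem-limit}, $N_{3,\infty}>0$. So $\cN(h)>0$ for large index, contrary to \eqref{N}. \qed

\medskip
Two lemmas were used above. The first adapts Herbst's argument (see \cite{BGL}) to the ratio of two extremals.

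\begin{lem}\label{lem-Herbst}
Let $h$ be as in \eqref{h}. Then $E(q)=\log\int h^q\,d\nu$ is finite for all $q>0$. Set
\[
\Phi(x)=x\exp\int_0^x\frac{p\,dy}{4+(4-p)y}.
\]
The function $E(p+x)/\Phi(x)$ is nonincreasing on $\{x>-1:\ 4+(4-p)x>0\}$. In particular, for $x>0$ in this interval, $E(p+x)\le\Phi(x)\,|E(p-\frac12)|/|\Phi(-\frac12)|$.
\end{lem}

\begin{proof}
Let $0<\tau<1$. By concavity, $\cP V^\tau\ge\tau\mu\ell(V)V^\tau$. Both $\ell(V)$ and $\ell(v)$ tend to $-1/(p-2)$ at infinity, so $\tau\ell(V)>\ell(v)$ for large $|t|$. By the maximum principle, $v/V^\tau$ is bounded. As $\tau$ is arbitrary, all moments of $h$ are finite. The function $E$ is smooth and convex, and $E(p)=0$.

Let $q=2+x>1$, $r=p+x$, and $k=q^2/(4(q-1))\ge1$. Test \eqref{h} with Lipschitz approximations of $h^{q-1}$. The Stroock-Varopoulos inequality gives
\[
(p-2)\,\cE(h^{q/2})\le k\big(e^{E(r)}-e^{E(q)}\big).
\]
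We combine this with \eqref{Sob} for $h^{q/2}$ and with the inequality $1+k(y-1)\le y^k$. This yields
\[
\frac2pE\Big(\frac{qp}2\Big)\le E(r)+(k-1)\big(E(r)-E(q)\big)\le E(r)+(k-1)(p-2)E'(r).
\]
Convexity also gives $E(qp/2)\ge E(r)+\frac12(p-2)xE'(r)$. Since $k-1=x^2/(4(1+x))$, we arrive at
\[
\frac{x\,\big(4+(4-p)x\big)}{4(1+x)}\,E'(p+x)\le E(p+x).
\]
The factor on the left is $\Phi/\Phi'$, and $\Phi'>0$. So the derivative of $E(p+x)/\Phi(x)$ is nonpositive for $x\ne0$. The quotient is continuous at $x=0$.
\end{proof}

\begin{lem}\label{lem-limit}
We have $\cN_\infty(h_\rho)>0$ for $\rho>0$, and $\cN_\infty(h_\rho)\ge c\rho^3$ for small $\rho$.
\end{lem}

\begin{proof}
We drop the subscript $\infty$. Let $Q(\rho)=\int\Psi U_\rho^2\ell(U_\rho)\big/\int\Psi U_\rho^2$. Then
\[
\cN(h_\rho)=\|U\|_p^{-p}\Big(\frac2pQ(\rho)-\frac1p-\vartheta^0\Big)\int\Psi U_\rho^2 .
\]
The last integral is positive, and it is comparable to $\rho$ near $0$. By \eqref{B}, $\cN(h_\rho)=O(\rho^2)$. So the bracket equals $\frac2p(Q(\rho)-Q(0))$. It remains to show that $Q(\rho)>Q(0)$ for $\rho>0$ and that $Q''(0)>0$.

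By evenness in $t$, we may replace $\Psi$ by $e^t\omega_1$. Put $x=e^t\omega\cosh\rho$ and $y=e_1\sinh\rho$. Then
\[
U_\rho=c\Big(\frac{2|x|}{1+|x-y|^2}\Big)^a,\qquad dz=|x|^{-d}\,dx,\qquad e^t\omega_1=\frac{x_1}{\cosh\rho}.
\]
Let $k(x)=(1+|x|^2)^{-2a}$. Let $f=-x_1|x|^{-2s}$ if $s>0$, and $f=x_1\log|x|$ if $s=0$. The convolution $k*f$ converges because $d>1+2s$, and it has the form $y_1G(|y|)$ with $G$ smooth and even. The change of variables gives
\[
1+(p-2)Q=-\frac c{G(\sinh\rho)}\quad\text{if }s>0,\qquad Q=c_0+c\,G(\sinh\rho)\quad\text{if }s=0,
\]
with $c>0$.

In both cases $\Delta f=c\,x_1|x|^{-2s-2}$ with $c>0$. Therefore
\[
r^{-d}\big(r^{d+1}G'(r)\big)'=c\int_{x_1>0}\frac{x_1}{|x|^{2s+2}}\big(k(x-re_1)-k(x+re_1)\big)\,dx .
\]
Since $k$ is strictly radially decreasing, the right-hand side is positive for $r>0$, and it is at least $cr$ for small $r$. Hence $G'>0$ for $r>0$, and $G''(0)>0$.
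\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Choose $\eps_0$ so that Propositions \ref{pro-cross} and \ref{pro-coex} hold, and fix $s$ and $p$. The set of $m\in[H,A]$ with $S=S_\rad$ is closed. By Theorem \ref{thm1}, it contains $H$ but not $A$. Let $[H,m_\FS]$ be the component containing $H$. Then $i)$ follows from Theorem \ref{thm1} and Proposition \ref{pro-coex}.

There are nonradial extremals $v_n$ with parameters $m_n\downarrow m_\FS$. A subsequence converges to an extremal for $m_\FS$, which must be the radial optimizer $V$. Since $\Sigma(v_n)=p-1$, we get $\Sigma(V)=p-1$. Step 1 in the proof of Theorem \ref{thm1} now shows that $m_\FS>H$. By Proposition \ref{pro-cross}, $\Sigma<p-1$ for $m_\FS<m\le A$. Together with Theorem \ref{thm1}, this proves $ii)$.

By uniqueness and compactness, $V$ is continuous in $(p,m)$, and so is $\Sigma(V)$. Hence the unique root $m_\FS$ of $\Sigma(V)=p-1$ is continuous in $p$.

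Finally, return to the normalization \eqref{EL}. At $m=m_\FS$, identity \eqref{id2} gives
\[
\lambda+m_\FS=\frac{\int V^{p-1}Z\cosh t}{\int VZ\cosh t}.
\]
Let $p\to2^*$ with $s$ fixed. Then $\lambda\to0$. By Lemmas \ref{lem-V} and \ref{lem-lin}, the quotient tends to $A\int_\R(\cosh t)^{-d}\big/\int_\R(\cosh t)^{-2a}$. This is \eqref{slope}. \qed

\section{Symmetry breaking without instability for unequal weights}\label{sect-fail}

We use the normalization \eqref{EL}, with $d$ and $s$ fixed. Let $U_\rho$ be as in Section \ref{sect-exact} with $s_\infty=s$, now scaled so that $PU_\rho=U_\rho^{2^*-1}$, and let $U=U_0$. By Lieb's theorem \cite{Lieb}, the $U_\rho$ are optimizers of the sharp Sobolev inequality $\ip v{Pv}\ge S_0\|v\|_{2^*}^2$. Up to a factor, $U$ is its only radial even optimizer.

\subsection{The two constants}
Define $f$ by $\theta_0(i\xi)=f(a^2+\xi^2)$. By \cite[Proposition 2.1]{ADG}, the radial kernel $\int K\,d\omega'$ is a positive multiple of
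\[
e^{-(a+2s)r}\,{}_2F_1\big(a+2s,1+s;d/2;e^{-2r}\big),\qquad r=|t-t'| .
\]
It is thus of the form $\sum_nc_ne^{-b_nr}$, with $c_n>0$ and $b_n=a+2s+2n$. By \eqref{theta0},
\[
f(a^2+\xi^2)=H+\sum_{n\ge0}\frac{2c_n}{b_n}\,\frac{\xi^2}{b_n^2+\xi^2}\qquad\text{for }\xi^2>-b_0^2 .
\]
So $f$ is strictly concave on $[0,\infty)$, and $f(0)=\theta_0(a)=0$.

Let $\pi$ be the probability measure on $\R$ proportional to $|\hat U(\xi)|^2\,d\xi$. With $f$ and its derivatives evaluated at $a^2+\xi^2$, set
\begin{equation}\label{tau}
\tau_1=\int\big(f'+2\xi^2f''\big)\,d\pi,\qquad\tau_2=\int\frac f{a^2+\xi^2}\,d\pi .
\end{equation}
Concavity and $f(0)=0$ give $\tau_1<\tau_2$.

The operator $M_\beta=P-P_\beta$ has the nonnegative kernel $K\,(\cosh\beta(t-t')-1)$. As $\beta\to0$, $\beta^{-2}M_\beta$ converges in operator norm on $L^2$ to the operator $M$ with kernel $K\,(t-t')^2/2$. On radial functions, $M$ has the symbol $\frac12\partial_\xi^2\theta_0(i\xi)=f'+2\xi^2f''$. Hence $\tau_1=\ip U{MU}/\|U\|_2^2>0$.

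\subsection{Proof of Theorem \ref{thm3}}
It suffices to consider sequences with
\[
0\ne\beta\to0,\qquad\lambda/\beta^2\to\tau\in(\tau_1,\tau_2),\qquad2^*-p=o(\beta^2).
\]
Let $V$ be a radial optimizer. By Section \ref{sect-cyl}, $V\to U$ in $H^s$, and $V$ is bounded in $L^\infty\cap H^1$.

\medskip
\noindent{\bf Step 1: No extremal is radial.} H\"older's inequality gives $\|V\|_p\le(1+o(\beta^2))\|V\|_{2^*}$. Therefore
\[
S_\rad=\frac{\ip V{PV}+\lambda\|V\|_2^2-\ip V{M_\beta V}}{\|V\|_p^2}\ge S_0+\beta^2\Big((\tau-\tau_1)\frac{\|U\|_2^2}{\|U\|_{2^*}^2}+o(1)\Big).
\]
For fixed $\rho$, the test function $U_\rho$ gives
\[
S\le S_0+\beta^2\Big(\tau\,\frac{\|U_\rho\|_2^2}{\|U\|_{2^*}^2}+o(1)\Big).
\]
Here $\|U_\rho\|_2^2=c\int|x|^{-2s}(1+|x-e_1\sinh\rho|^2)^{-2a}\,dx$, which tends to $0$ as $\rho\to\infty$. Choosing $\rho$ large, we get $S<S_\rad$.

\medskip
\noindent{\bf Step 2: $V$ is stable.} Consider the eigenvalues of $(P_\beta+\lambda)\varphi=\Sigma V^{p-2}\varphi$ on $H^s(\cC)$. The quadratic forms converge in norm, so by \eqref{sphere} the eigenvalues converge, with multiplicity, to the numbers $A_j/A$. The first eigenvalue is $1$, with eigenfunction $V$. Exactly $d+1$ eigenvalues tend to $2^*-1$, and the remaining ones stay uniformly above $2^*-1$. These $d+1$ eigenvalues are $p-1$, with eigenfunction $V'$, and $\Sigma(V)$, with eigenfunctions $Z\omega_1,\dots,Z\omega_d$. So it remains to prove that $\Sigma(V)>p-1$.

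Normalize $Z$ so that $Z\to U/\cosh t$ in $L^2$. Since $V\le C\min\{1,|t|^{-1/2}\}$, the decay estimate of Lemma \ref{lem-phi} is uniform. Hence
\[
e^tZ\to U(1+\tanh t)=U-U'/a\qquad\text{in }L^2(\R).
\]
We divide \eqref{id2} by $\int_{\mS^{d-1}}\omega_2^2$, so that all integrals are over $\R$. The integral on the left becomes
\[
\int_\R V^{p-2}Z\,\big(V'\sinh t+aV\cosh t\big)\,dt\ \longrightarrow\ a\int_\R\frac{U^{2^*}}{\cosh^2t}\,dt>0 .
\]
The last term on the right is $-2s\beta^2(\tau+o(1))\int_\R U^2$.

To compute the term with $\cR$, note that
\[
\cD e^{\sigma t}=\frac12\big((a+\sigma)e^{t}+(a-\sigma)e^{-t}\big)e^{\sigma t}\omega_2 .
\]
As $V$ and $Z$ are even, the two parts contribute equally. So the term equals $\int_\R e^tZ\;r(\partial_t)V\,dt$, where by \eqref{shift}
\begin{align*}
r(\sigma)&=\frac12\sum_\pm\Big((a+\sigma)\,\theta_1(1+\sigma\pm\beta)-(a+2s+\sigma)\,\theta_0(\sigma\pm\beta)\Big)\\
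&=-s\beta\Big(\frac{\theta_0(\sigma+\beta)}{a+\sigma+\beta}-\frac{\theta_0(\sigma-\beta)}{a+\sigma-\beta}\Big).
\end{align*}
On the imaginary axis, $|r(\sigma)|\le C\beta^2(1+|\sigma|)^{2s-1}$ and
\[
\beta^{-2}\Big(1+\frac\sigma a\Big)r(\sigma)\ \longrightarrow\ \frac{2s}a\Big(\frac{\theta_0(\sigma)}{a+\sigma}-\theta_0'(\sigma)\Big).
\]
The factor $1+\sigma/a$ is the symbol of the adjoint of $1-\partial_t/a$. The even part of the limit is $2s\,\theta_0(\sigma)/(a^2-\sigma^2)$. By Plancherel's theorem, the term with $\cR$ is $2s\beta^2(\tau_2+o(1))\int_\R U^2$.

The right-hand side of \eqref{id2} is thus $2s\beta^2(\tau_2-\tau+o(1))\int_\R U^2>0$. Hence $\Sigma(V)>p-1$. \qed

\end{document}
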